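\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sph}{\mathrm{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Ellipticity, Curvature and the Dimensions in Grove's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that simply connected, rationally elliptic $n$-manifolds with bounded sectional curvature and diameter can have infinitely many rational homotopy types exactly when $n=9$ or $n\geq 11$. In these dimensions there are nonnegatively curved examples of cohomogeneity one, which answers a question of Herrmann. We also show that simply connected $7$-manifolds which are elliptic over every field have exactly seven rational homotopy types. Subject to Bott's conjecture, this determines all dimensions in which Grove's question fails for nonnegative curvature, both with and without an upper curvature bound.
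\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the dimensions in which a question of Grove \cite{Grove} has a negative answer. Grove asked whether a lower bound on the sectional curvature and an upper bound on the diameter leave only finitely many rational homotopy types of closed, simply connected $n$-manifolds.

The first counterexamples, in dimensions $\geq 22$, are due to Fang and Rong \cite{FR}. Totaro \cite{Totaro} found three more families: a nonnegatively curved one in dimension $6$, one with two-sided curvature bounds in dimension $7$, and one with $0\leq\sec\leq C$ in dimension $9$. He asked whether the last dimension can be lowered. Herrmann \cite{Herrmann} gave homogeneous examples with $0\leq \sec\leq C$ in dimensions $13$ and $\geq15$, distinguished by their complex cohomology rings. Dessai \cite{Dessai} gave nonnegatively curved examples of cohomogeneity one in dimension $8$, without a uniform upper curvature bound.

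At the end of \cite{Herrmann} it is asked for the lowest dimension of a counterexample with $0\leq\sec\leq C$, among cohomogeneity one manifolds and among all manifolds. The ranges left open there are $8\leq n\leq 13$ and $7\leq n\leq 9$, respectively. We begin with the examples.

\begin{thm}\label{ThmExamples}
For $n=9$ and every $n\geq 11$ there are $C,D>0$ and infinitely many closed, simply connected $n$-manifolds of cohomogeneity one which have pairwise non-isomorphic rational cohomology rings and carry invariant metrics with $0\leq\sec\leq C$ and $\diam\leq D$. For $n=11$ and every $n\geq 13$ they can be chosen with pairwise non-isomorphic complex cohomology rings.
\end{thm}

A closed, simply connected manifold $M$ is \emph{rationally elliptic} if $\pi_*(M)\otimes\Q$ is finite dimensional. We call it \emph{elliptic} if, for every field $\K$, the series $\sum_j \dim \coh_j(\Omega M;\K)\,t^j$ converges for $|t|<1$. Elliptic manifolds are rationally elliptic \cite[\S33]{FHT}. Bott's conjecture predicts that closed, simply connected manifolds of nonnegative curvature are elliptic, and its rational version predicts that they are rationally elliptic.

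Among rationally elliptic manifolds, no dimension can be added to those of Theorem \ref{ThmExamples}.

\begin{thm}\label{ThmFinite}
Let $n\leq 8$ or $n=10$, and let $C,D>0$. Then closed, simply connected, rationally elliptic Riemannian $n$-manifolds with $|\sec|\leq C$ and $\diam\leq D$ have only finitely many rational homotopy types.
\end{thm}

For $n\leq 6$ there are even finitely many diffeomorphism types, without any ellipticity assumption \cite{Tuschmann}. For $n=7$ the assumption cannot be dropped, by Totaro's examples. Closed, simply connected manifolds of cohomogeneity one are rationally elliptic \cite{GH}. Hence \emph{cohomogeneity one counterexamples with $0\leq\sec\leq C$ exist exactly for $n=9$ and $n\geq 11$}. In particular, the lowest dimension asked for in \cite{Herrmann} is $9$.

Rationally elliptic $7$-manifolds have infinitely many rational homotopy types \cite{HerrmannEll}. Ellipticity over all fields excludes almost all of them, with no assumption on the curvature. Let $N^7$ be the circle bundle over $(\Sph^2)^3$ whose Euler class is the sum of the three generators.

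\begin{thm}\label{ThmSeven}
Every closed, simply connected, elliptic $7$-manifold has the rational homotopy type of exactly one of
\begin{gather*}
\Sph^7,\quad \Sph^3\times\Sph^4,\quad \Sph^2\times \Sph^5,\quad \CP^2\times\Sph^3,\quad N^7,\\
\Sph^2\times\Sph^2\times\Sph^3,\quad (\CP^2\#\CP^2)\times\Sph^3 .
\end{gather*}
All seven manifolds are elliptic and admit nonnegative curvature.
\end{thm}

Paternain and Petean \cite{PP} classified elliptic manifolds in dimension $5$. The closest results to Theorem \ref{ThmSeven} are DeVito's classification of $7$-dimensional biquotients \cite{DeVito} and the work of Galaz-Garc\'ia, Kerin and Radeschi \cite{GKR} on rationally elliptic manifolds with torus actions of maximal rank. In both cases only finitely many rational homotopy types occur in dimension $7$. Theorem \ref{ThmSeven} requires no group action.

\begin{cor}\label{CorBott}
Consider closed, simply connected $n$-manifolds.
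\begin{enumerate}
\item If Bott's conjecture holds in dimension $7$, then those with $\sec\geq0$ have infinitely many rational homotopy types exactly when $n=6$ or $n\geq 8$.
\item If the rational version holds in dimensions $7$, $8$ and $10$, then those with $0\leq\sec\leq C$ and $\diam\leq D$ have infinitely many rational homotopy types, for suitable $C$ and $D$, exactly when $n=9$ or $n\geq 11$.
\end{enumerate}
\end{cor}

Thus Totaro's dimension $9$ can only be lowered by disproving the rational version of Bott's conjecture. We do not prove either version of the conjecture, so the question without symmetry is answered only conditionally. Theorems \ref{ThmExamples}, \ref{ThmFinite} and \ref{ThmSeven} are unconditional.

Both finiteness theorems have an arithmetic proof. In the dimensions concerned, infinitely many types can arise only through the discriminant of a binary quadratic form. We show that a prime dividing this discriminant is detected by the cohomology of a torus bundle over the manifold. Curvature bounds allow only finitely many such primes, and ellipticity allows none.

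The paper is structured as follows. Section \ref{SecRings} defines the examples and distinguishes their cohomology rings. Section \ref{SecMetrics} treats their curvature and proves Theorem \ref{ThmExamples}. In Section \ref{SecModels} we list the relevant minimal models. Section \ref{SecDisc} contains the statement on the discriminant and the proof of Theorem \ref{ThmFinite}. Theorem \ref{ThmSeven} and Corollary \ref{CorBott} are proved in Section \ref{SecSeven}, and Section \ref{SecQuestions} collects some remarks and questions.

\section{Cohomology rings of the examples}\label{SecRings}

For a space $M$ and a field $\K$ of characteristic $0$ put
\[W(M)=\ker\big(\Sym^2\coh^2(M;\K)\to\coh^4(M;\K)\big).\]
We regard symmetric bilinear forms on $\coh^2(M;\K)$ as linear forms on $\Sym^2\coh^2(M;\K)$.

Suppose that $b_2(M)=2$ and $\dim W(M)=2$, with $\K=\Q$. Then $W(M)$ is the kernel of a symmetric bilinear form $\beta$, which is unique up to a scalar. If $\beta$ is nondegenerate, then
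\[\sigma(M)=\det\beta\in\Q^*/(\Q^*)^2\]
is an invariant of the rational cohomology ring. We call it the \emph{discriminant} of $M$. Invariants of this kind were used by Totaro \cite{Totaro}.

Let $G$ be a compact, simply connected Lie group with maximal torus $T_0$, and let $B=G/T_0$. We identify the characters of $T_0$ with $\coh^2(B;\Z)$ and write them additively. Fix a character $\ell$. The torus $T=T_0\times\Sph^1$ acts freely on $P=G\times\Sph^3\subset G\times\C^2$ by
\begin{equation}\label{eqAction}
(t,s)\cdot(g,z_1,z_2)=(gt^{-1},\,s\,\ell(t)z_1,\,sz_2).
\end{equation}
For a character $w$ of $T_0$ put
\[T_w=\{(t,w(t))\mid t\in T_0\}\subset T,\qquad M_w=P/T_w.\]
Then $M_w$ is simply connected. It is the unit sphere bundle of the sum of the line bundles over $B$ associated with $w+\ell$ and $w$, so its Euler class is $e=w(w+\ell)$. Since $B$ has no odd cohomology, the Gysin sequence gives
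\begin{equation}\label{eqGysin}
\coh^2(M_w;\K)=\coh^2(B;\K),\qquad \coh^4(M_w;\K)=\coh^4(B;\K)/\K e .
\end{equation}
Note that $\coh^2$ and $W$ do not change if we take the product with $\Sph^k$ for $k\geq3$.

First let $G=\SU(3)$, and let $x,y$ be the characters given by the first two diagonal entries. Then $W(B)$ is spanned by $x^2+xy+y^2$. For an integer $a\geq2$ let $M^9_a$ be the manifold $M_w$ with $\ell=y$ and $w=ax$.

\begin{lem}\label{LemNine}
Infinitely many of the rings $\coh^*(M^9_a;\Q)$ are pairwise non-isomorphic. The same holds for $M^9_a\times\Sph^k$, for each $k\geq 2$.
\end{lem}

\begin{proof}
By \eqref{eqGysin}, $W(M^9_a)$ is spanned by $x^2+xy+y^2$ and $ax^2+xy$. It is the kernel of the form $\beta$ with
\[\beta(x,x)=1,\qquad \beta(x,y)=-a,\qquad\beta(y,y)=a-1 .\]
Hence $\sigma(M^9_a)=-(a^2-a+1)$. For every prime $p\equiv1\pmod 3$ the polynomial $a^2-a+1$ has a simple root modulo $p$. Therefore there is an $a\geq 2$ for which $a^2-a+1$ is divisible by $p$ but not by $p^2$. So $\sigma$ takes infinitely many values. This also settles the products with $k\geq 3$.

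For $k=2$ let $z$ generate $\coh^2(\Sph^2;\Q)$. If $(h+cz)^2=0$ with $h\in\coh^2(M^9_a;\Q)$, then $\beta(h,h)=0$. The number $a^2-a+1$ lies strictly between $(a-1)^2$ and $a^2$, so $\beta$ is anisotropic and $h=0$. Hence the line $\Q z$ is determined by the ring. Dividing by the ideal it generates recovers $\coh^*(M^9_a;\Q)$.
\end{proof}

Now let $G=\SU(2)^4$, so that $\coh^*(B;\Z)=\Z[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$. For an integer $a\geq3$ let $M^{11}_a$ be the manifold $M_w$ with
\[\ell=x_1+x_2+x_3+x_4,\qquad w=x_2+2x_3+ax_4.\]
As in \cite{Herrmann}, we restrict the possible isomorphisms by locating the degree two classes of small nilpotency order.

\begin{lem}\label{LemEleven}
The rings $\coh^*(M^{11}_a;\C)$, $a\geq 3$, are pairwise non-isomorphic. The same holds for $M^{11}_a\times\Sph^k$, for each $k\geq2$.
\end{lem}

\begin{proof}
We have $e=\sum_{i<j}e_{ij}x_ix_j$ with
\[e_{12}=1,\quad e_{13}=2,\quad e_{14}=a,\quad e_{23}=7,\quad e_{24}=3a+1,\quad e_{34}=5a+2 .\]
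Consider the triple
\begin{equation}\label{eqTriple}
(e_{12}e_{34},\ e_{13}e_{24},\ e_{14}e_{23})=(5a+2,\ 6a+2,\ 7a).
\end{equation}
Its entries are positive and strictly increasing.

If $\xi=\sum\xi_ix_i$ has square zero in $\coh^4(M^{11}_a;\C)$, then $\xi_i\xi_j=\lambda e_{ij}$ for some $\lambda$ and all $i<j$. For $\lambda\neq0$ the three entries of \eqref{eqTriple} would be equal. So $\lambda=0$, and $\xi$ is a multiple of some $x_i$.

An isomorphism $\coh^*(M^{11}_a;\C)\to\coh^*(M^{11}_b;\C)$ therefore permutes and rescales the $x_i$. It also preserves, up to a factor, the unique linear relation among the $x_ix_j$ with $i<j$. Hence the triples for $a$ and $b$ agree up to a permutation and a common factor. Since both are positive and increasing, $\frac{6a+2}{5a+2}=\frac{6b+2}{5b+2}$, and so $a=b$.

The same argument applies to the products with $k\geq3$. For $k=2$ the classes of square zero form the five lines $\C x_i$ and $\C z$. The last of these is the only one which does not occur in the relation among their pairwise products. It is therefore preserved, and we can divide by the ideal generated by $z$.
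\end{proof}

\section{Curvature of the examples and proof of Theorem \ref{ThmExamples}}\label{SecMetrics}

Give $P=G\times\Sph^3$ the product of a biinvariant metric and a round metric, and give $M_w$ the quotient metric. The group $G\times\Sph^1\times\Sph^1$ acts isometrically on $P$, by left translations and by rotating $z_1$ and $z_2$. This action commutes with \eqref{eqAction}. Its orbits contain the $T$-orbits, and its orbit space is an interval. So it induces an isometric action of cohomogeneity one on $M_w$.

The uniform upper bound in the next lemma goes back to Eschenburg, and was used in this context by Totaro \cite{Totaro}.

\begin{lem}\label{LemCurv}
There are $C,D>0$, independent of $w$, with $0\leq\sec_{M_w}\leq C$ and $\diam M_w\leq D$.
\end{lem}

\begin{proof}
We can take $D=\diam P$. Fix a norm on the Lie algebra $\mathfrak t$ of $T$, and let $K_\xi$ be the Killing field of $\xi\in\mathfrak t$. The whole torus $T$ acts freely on the compact manifold $P$. So there are $c_1,c_2>0$ with $|K_\xi|\geq c_1|\xi|$ and $|\nabla K_\xi|\leq c_2|\xi|$ everywhere.

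Let $X,Y$ be orthonormal horizontal vectors for $P\to M_w$. At the given point, O'Neill's tensor $A_XY$ equals $K_\xi$ for some $\xi$ in the Lie algebra of $T_w$. Hence
\[|A_XY|^2=-\langle Y,\nabla_XK_\xi\rangle\leq c_2|\xi|\leq \frac{c_2}{c_1}\,|A_XY| .\]
The curvature of the corresponding plane in $M_w$ is $\sec_P(X,Y)+3|A_XY|^2$. It lies between $0$ and $\max\sec_P+3c_2^2/c_1^2$.
\end{proof}

The product of $M_w$ with a fixed round sphere again has cohomogeneity one and satisfies uniform bounds of the same kind. Theorem \ref{ThmExamples} now follows from Lemmas \ref{LemNine}, \ref{LemEleven} and \ref{LemCurv}. \qed

\section{Minimal models in low dimensions}\label{SecModels}

Let $M$ be a closed, simply connected, rationally elliptic $n$-manifold. Let the generators of its minimal model $(\Lambda V,d)$ have degrees
\[2a_1\geq\dots\geq2a_q\qquad\text{and}\qquad 2b_1-1\geq\dots\geq2b_r-1 .\]
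By results of Halperin and of Friedlander and Halperin \cite[\S32]{FHT}, we have $r\geq q$, with equality exactly when $\chi(M)\neq0$. Moreover,
\begin{equation}\label{eqFH}
b_i\geq2a_i\quad(i\leq q),\qquad n=\sum_{j=1}^r(2b_j-1)-\sum_{i=1}^q(2a_i-1).
\end{equation}

We say that $M$ is \emph{of binary type} if $V=V^2\oplus V^3$ with $\dim V^2=2$ and $\dim d(V^3)=2$. In this case $n=3r-2$ and $d(V^3)=W(M)=\ker\beta$.

The form $\beta$ is then nondegenerate. Otherwise the quadrics in $W(M)$ would have a common nontrivial zero, and the subring $\Lambda V^2/(W(M))$ of $\coh^*(M;\Q)$ would be infinite dimensional. A nondegenerate binary form over $\Q$ is equivalent, up to a scalar, to the diagonal form with entries $1$ and $\det\beta$. Hence \emph{the rational homotopy type of a manifold of binary type is determined by $n$ and $\sigma(M)$}.

For $n=7$ the following proposition is contained in \cite{HerrmannEll}.

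\begin{prop}\label{PropModels}
Let $n\leq 8$ or $n=10$. The closed, simply connected, rationally elliptic $n$-manifolds with $\chi=0$ which are not of binary type have finitely many rational homotopy types. For $n=7$ these are the types of $\Sph^7$, $\Sph^3\times\Sph^4$, $\Sph^2\times\Sph^5$, $\CP^2\times\Sph^3$ and $N^7$.
\end{prop}

\begin{proof}
We have $r>q$. By \eqref{eqFH}, $n\equiv r-q\pmod 2$ and $n\geq2\sum a_i+3(r-q)$. In the given dimensions this forces $\sum a_i\leq2$, which leaves four cases.

\emph{No even generators.} Then $r\leq2$, the differential vanishes, and $M$ is rationally a product of at most two odd spheres.

\emph{One even generator $u$, of degree $4$.} The odd degrees are $(7,3)$ for $n=7$ and $(7,3,3)$ for $n=10$. The only possible nonzero differential sends the generator of degree $7$ to a multiple of $u^2$. This multiple is nonzero because the cohomology is finite dimensional. We obtain $\Sph^4\times\Sph^3$ and $\Sph^4\times\Sph^3\times\Sph^3$.

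\emph{One even generator $x$, of degree $2$.} The odd degrees are $(3,3)$, $(5,3)$, $(3,3,3)$ or $(5,3,3)$, for $n=5,7,8,10$ respectively.

Suppose that $d(V^3)\neq0$. Choose a basis $y_i$ of $V^3$ with $dy_1=x^2$ and $dy_i=0$ for $i>1$. A generator $z$ of degree $5$, if there is one, has $dz=\lambda x^3+\mu y_1y_2$, where the second term occurs only for $n=10$. From $d^2z=0$ we get $\mu=0$, and $z-\lambda xy_1$ is closed. So $M$ is rationally a product of $\Sph^2$ with odd spheres.

Suppose that $d(V^3)=0$. Finite dimensionality then requires a generator $z$ with $dz=\lambda x^3+\mu y_1y_2$ and $\lambda\neq0$. After rescaling, $\lambda=1$ and $\mu\in\{0,1\}$. For $n=7$ this gives $\CP^2\times\Sph^3$.

\emph{Two even generators of degree $2$.} Then $n=7$ or $n=10$, and all odd generators have degree $3$. The model is determined by $n$ and the subspace $d(V^3)\subset\Sym^2V^2$. By finite dimensionality this subspace has dimension at least $2$. So either $M$ is of binary type, or $d(V^3)=\Sym^2V^2$. The latter gives one type in each of the two dimensions, which is that of $N^7$ for $n=7$.
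\end{proof}

\section{The discriminant and proof of Theorem \ref{ThmFinite}}\label{SecDisc}

In this section let $M$ be of binary type, of dimension $3r-2$. We scale $\beta$ so that it is integral on $\coh^2(M;\Z)\cong\Z^2$ and its entries have no common divisor. Then $\det\beta$ is a well-defined nonzero integer representing $\sigma(M)$.

Let $E\to M$ be the principal bundle of a two-dimensional torus $T$ whose Euler classes form a basis of $\coh^2(M;\Z)$. Then $E$ is simply connected, and $\coh_2(E;\Z)=\pi_2(E)$ is the torsion subgroup of $\coh_2(M;\Z)$. The minimal model of $E$ is $(\Lambda V^3,0)$. So $\coh^*(E;\Q)$ is an exterior algebra on $r$ generators of degree $3$.

\begin{prop}\label{PropPrime}
Let $p$ be a prime. Suppose that $\coh^2(E;\F_p)=0$, and that there are $u_1,\dots,u_r\in\coh^3(E;\Z)$ whose product has nonzero reduction in $\coh^{3r}(E;\F_p)$. Then $p$ does not divide $\det\beta$.
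\end{prop}

\begin{proof}
Consider the Serre spectral sequence of the Borel fibration $E\to M\to BT$ with coefficients in $\Z_{(p)}$. The groups $\coh^1(E;\Z_{(p)})$ and $\coh^2(E;\Z_{(p)})$ vanish. Hence each $u_j$ transgresses to an element
\[\tau_j\in\coh^4(BT;\Z_{(p)})=\Sym^2\coh^2(M;\Z)\otimes\Z_{(p)} .\]
This element maps to zero in the cohomology of $M$. So it lies in $W(M)$, that is, $\beta(\tau_j)=0$.

Suppose that $p$ divides $\det\beta$. By our normalization, the reduction of $\beta$ modulo $p$ has rank exactly one. So there are $\lambda\in\F_p^*$ and a nonzero homomorphism $v:\coh^2(M;\Z)\to\F_p$ with
\[\beta(x,y)\equiv\lambda\,v(x)v(y)\pmod p .\]
The group $\coh^2(M;\Z)=\coh^2(BT;\Z)$ is the character group of $T$. Hence $v$ is dual to an embedding $\iota:\Z/p\to T$, and $\iota^*x=v(x)\,\theta$ for a generator $\theta$ of $\coh^2(B\Z/p;\F_p)$. It follows that
\[\iota^*\tau_j=\lambda^{-1}\beta(\tau_j)\,\theta^2=0\quad\text{in }\coh^4(B\Z/p;\F_p).\]

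Now consider the spectral sequence of $E\to E/(\Z/p)\to B\Z/p$ with coefficients in $\F_p$. Its local coefficients are trivial because $T$ is connected. By naturality, the reduction of each $u_j$ transgresses to zero, and so it is pulled back from $E/(\Z/p)$. The same is then true of the product of the $u_j$.

But $E\to E/(\Z/p)$ is a map of degree $p$ between closed oriented manifolds. It induces the zero map on top-dimensional cohomology with coefficients in $\F_p$. This contradicts the assumption on the product.
\end{proof}

We combine this with the following theorem of Petrunin and Tuschmann \cite[Corollary 0.2]{PT}.

\begin{quote}
\emph{Given $n$, $C$ and $D$, there are finitely many closed, simply connected manifolds $E_1,\dots,E_m$ with finite second homotopy groups such that every closed, simply connected $n$-manifold with $|\sec|\leq C$ and $\diam\leq D$ is diffeomorphic to the quotient of some $E_i$ by a free torus action.}
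\end{quote}

\begin{proof}[Proof of Theorem \ref{ThmFinite}]
Let $M$ be as in the theorem. If $\chi(M)\neq0$, the Chern--Gauss--Bonnet formula bounds the volume of $M$ from below. Cheeger's finiteness theorem \cite{Cheeger} then leaves finitely many diffeomorphism types. By Proposition \ref{PropModels} it remains to treat manifolds of binary type.

Write $M=E_i/T$. Since $E_i$ is simply connected and $\pi_2(E_i)$ is finite, the boundary map $\pi_2(M)\to\pi_1(T)$ is onto with finite kernel. So $T$ has dimension two, and $E_i\to M$ is the bundle $E$ considered above.

For each $E_i$ which occurs in this way, choose once and for all integral classes $u_1,\dots,u_r$ forming a basis of $\coh^3(E_i;\Q)$. Their product evaluates to a nonzero integer $k_i$ on the fundamental class. Let $S$ be the finite set of primes which divide one of the numbers $k_i\cdot|\coh_2(E_i;\Z)|$. It depends only on $n$, $C$ and $D$.

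By Proposition \ref{PropPrime}, all prime factors of $\det\beta$ lie in $S$. Hence $\sigma(M)$ takes at most $2^{|S|+1}$ values. Since $\sigma(M)$ determines the rational homotopy type of $M$, the theorem follows.
\end{proof}

\section{Loop space homology and proof of Theorem \ref{ThmSeven}}\label{SecSeven}

We will show that for an elliptic $7$-manifold the hypotheses of Proposition \ref{PropPrime} hold at every prime. The tool is the Golod--Shafarevich inequality \cite{GS}, applied to a quotient of the loop space homology.

Let $X$ be a closed, simply connected manifold and $\K$ a field. The chains on $\Omega X$ have a minimal free model, obtained from Adams' cobar construction \cite{Adams}; see \cite{FHTdga}. This is a tensor algebra $(\mathcal T(Y),\partial)$ with the following properties:
\begin{itemize}
\item $Y_j\cong\coh_{j+1}(X;\K)$ for $j\geq1$, and $Y_0=0$;
\item $\partial$ has degree $-1$ and $\partial Y$ consists of decomposable elements;
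\item the quadratic part of $\partial$ is dual, up to signs, to the cup product;
\item the homology of $(\mathcal T(Y),\partial)$ is $\coh_*(\Omega X;\K)$.
\end{itemize}
For degree reasons $\partial$ vanishes on $Y_1$ and $Y_2$. For a graded vector space $U$ we write $U(t)=\sum_j\dim U_j\,t^j$.

\begin{lem}\label{LemGS}
Let $Y=U\oplus U'$ be a graded decomposition with $\partial U=0$. Let $\pi:\mathcal T(Y)\to\mathcal T(U)$ be the algebra homomorphism which is the identity on $U$ and zero on $U'$, and put $R=\pi(\partial U')$. If $X$ is elliptic, then
\[1-U(t)+R(t)>0\qquad\text{for all }0<t<1.\]
\end{lem}

\begin{proof}
Let $A$ be the quotient of $\mathcal T(U)$ by the two-sided ideal generated by $R$. By the Leibniz rule, the map $\mathcal T(Y)\to A$ vanishes on boundaries. It maps the subalgebra $\mathcal T(U)$, which consists of cycles, onto $A$. So $A$ is a quotient of $\coh_*(\Omega X;\K)$, and $A(t)$ converges for $0<t<1$.

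The presentation of $A$ gives an exact sequence of graded vector spaces
\[A\otimes R\to A\otimes U\to A\to\K\to0 .\]
Counting dimensions yields $A(t)\big(1-U(t)+R(t)\big)\geq1$.
\end{proof}

\begin{lem}\label{LemB2}
If $M$ is a closed, simply connected, elliptic $7$-manifold, then $\dim\coh_2(M;\K)\leq2$ for every field $\K$.
\end{lem}

\begin{proof}
Put $b=\dim\coh_2(M;\K)$ and $c=\dim\coh_3(M;\K)$. By Poincar\'e duality,
\[Y(t)=bt+ct^2+ct^3+bt^4+t^6.\]
Take $U=Y_1\oplus Y_2$. Then $U(t)=bt+ct^2$ and $R(t)\leq ct^2+bt^3+t^5$. The terms involving $c$ cancel, and Lemma \ref{LemGS} gives $1-bt+bt^3+t^5>0$. For $t=\frac12$ this says $b<\frac{11}{4}$.
\end{proof}

\begin{prop}\label{PropUnimodular}
If $M$ is an elliptic $7$-manifold of binary type, then $\det\beta=\pm1$.
\end{prop}

\begin{proof}
Let $p$ be a prime, and let $E$ be the $9$-manifold of Section \ref{SecDisc}. Since $b_2(M;\Q)=2$, Lemma \ref{LemB2} shows that $\coh_2(M;\Z)$ has no $p$-torsion. Hence $\coh^2(E;\F_p)=0$.

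The map $\pi_2(M)\to\pi_1(T)$ is onto, so $\Omega M\simeq T\times\Omega E$. Therefore $E$ is elliptic. We apply Lemma \ref{LemGS} to $E$, with $\K=\F_p$ and $U=Y_2$.

The algebra $\mathcal T(U)$ lives in even degrees and has no decomposable elements of degree $2$. Moreover $Y_1=Y_7=0$. So only $Y_5$ contributes to $R$. Put $b=\dim\coh^3(E;\F_p)$, and let $\rho$ be the rank of the cup product
\[\coh^3(E;\F_p)\otimes\coh^3(E;\F_p)\to\coh^6(E;\F_p).\]
Then $U(t)=bt^2$ and $R(t)=\rho t^4$. Taking $t^2=\frac12$ we get
\[1-\frac b2+\frac\rho4>0 .\]
By Poincar\'e duality $\rho\leq b$, and so $b<4$. On the other hand $b\geq b_3(E;\Q)=3$. Hence $b=3$, and the inequality shows that $\rho>0$.

Since $b$ equals the rank of $\coh^3(E;\Z)$, every class in $\coh^3(E;\F_p)$ is the reduction of an integral class. Since $\rho>0$, Poincar\'e duality provides three such classes with nonzero product. By Proposition \ref{PropPrime}, $p$ does not divide $\det\beta$. This holds for every prime $p$.
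\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSeven}]
Let $M$ be elliptic of dimension $7$. If $M$ is not of binary type, then by Proposition \ref{PropModels} it has one of the first five types in the list. Otherwise $\sigma(M)=\pm1$ by Proposition \ref{PropUnimodular}. The value $-1$ is that of $\Sph^2\times\Sph^2\times\Sph^3$, and the value $+1$ is that of $(\CP^2\#\CP^2)\times\Sph^3$. The seven minimal models are pairwise non-isomorphic.

Each of the seven manifolds is the quotient of a product of round spheres by a free isometric action of a (possibly trivial) torus. For $\CP^2\#\CP^2$ see \cite{TotaroCheeger}. So it is nonnegatively curved. Its loop space is the product of a torus and loop spaces of spheres, so it is elliptic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorBott}]
For (1), finiteness for $n\leq5$ follows from Gromov's Betti number theorem, as explained in \cite{Totaro}. For $n=7$ it follows from Theorem \ref{ThmSeven}. Infinite families exist for $n=6$ by \cite{Totaro} and for $n=8$ by \cite{Dessai}. Totaro distinguishes his $6$-manifolds by the subspace $W\subset\Sym^2\coh^2$ alone. Their products with $\Sph^k$, $k\geq3$, therefore give infinite families for all $n\geq9$.

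Part (2) follows from Theorems \ref{ThmExamples} and \ref{ThmFinite}, together with \cite{Tuschmann} for $n\leq6$.
\end{proof}

\section{Further remarks and questions}\label{SecQuestions}

The discriminant which is constrained in dimensions $7$ and $10$ is the same invariant that varies in the family $M^9_a$. The difference lies in the torus bundle. For $M^9_a$ it is $\SU(3)\times\Sph^3$, whose top cohomology class is not a product of classes of degree $3$. So the argument of Proposition \ref{PropPrime} does not apply.

Every $\sigma\in\Q^*/(\Q^*)^2$ is the discriminant of a closed, simply connected $7$-manifold of binary type \cite{HerrmannEll}. By Proposition \ref{PropUnimodular}, for $\sigma\neq\pm1$ \emph{no} closed, simply connected manifold in this rational homotopy type is elliptic, although the minimal model is pure and elliptic. A closed, simply connected manifold whose geodesic flow has zero topological entropy is elliptic \cite{Paternain}. So every Riemannian metric on these $7$-manifolds has positive topological entropy. They also provide a concrete test for Bott's conjecture.

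\begin{question}
Does a $7$-manifold of binary type with $\sigma\neq\pm1$ admit nonnegative sectional curvature?
\end{question}

Finally, consider complex coefficients. By Theorems \ref{ThmExamples} and \ref{ThmFinite}, the lowest dimension in which rationally elliptic manifolds with two-sided curvature bounds and bounded diameter have infinitely many complex cohomology rings is either $9$ or $11$.

\begin{question}
Is there such a family in dimension $9$?
\end{question}

\end{document}
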